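\documentclass[11pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\newcommand{\leg}{\Lambda}
\newcommand{\rr}{\mathbb R}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{class-thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Crosscaps of Lagrangian Endocobordisms]{Counting the Crosscaps of a Lagrangian Endocobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Capovilla-Searle and Traynor showed that, for every Legendrian knot in standard contact $\rr^3$, the crosscap genera of the non-orientable Lagrangian cobordisms from the knot to itself are exactly the positive multiples of $4$. We give a short proof that uses only textbook differential topology. All the examples come from a pair of plane curves with $2k$ crossings. The restriction comes from one intersection number, which must vanish and to which each crosscap contributes $3$ modulo $4$. Neither Audin's congruence nor Whitney's is assumed.
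\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Handles and crosscaps can be added at will to a smooth cobordism between knots, but not to a Lagrangian one. The difference is already visible for endocobordisms, the Lagrangian surfaces in the symplectization $\rr\times\rr^3$ whose two ends are cylinders over the same Legendrian knot. In the orientable case, no handle can be added at all:

\begin{class-thm}[Chantraine, \cite{chantraine}]
A connected, orientable Lagrangian endocobordism of a Legendrian knot is diffeomorphic to a cylinder.
\end{class-thm}

Crosscaps can be added, but only four at a time:

\begin{thm}[Capovilla-Searle and Traynor, {\cite[Theorem 1.1]{cst}}]\label{thm:main}
Let $\leg$ be any Legendrian knot in standard contact $\rr^3$. The crosscap genera of the non-orientable Lagrangian endocobordisms of $\leg$ are precisely $4,8,12,\dots$.
\end{thm}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}; its two halves are Theorem~\ref{thm:exist} and Theorem~\ref{thm:cong}. Cobordisms here need not be exact, and we do not revisit the separate results of \cite{cst} on exact cobordisms.

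The harder half is the restriction on the genus. In \cite{cst}, the endocobordism is completed to a closed Lagrangian surface by means of traces of Legendrian isotopies and Lagrangian surgery. Divisibility by $4$ is then supplied by a theorem of Audin, \cite{audin}. The shortest route we know through the later literature starts from the formula $\tb(\leg_+)-\tb(\leg_-)=-\chi(L)-e(L)$ of Chen, Crider-Phillips, Reinoso, Sabloff, and Yao, \cite[Proposition 2.5]{ccrsy}, where $e$ is the normal Euler number. One then caps $L$ with Seifert surfaces and applies Whitney's congruence $e\equiv2\chi \pmod 4$, \cite{whitney}; see also \cite{massey, yamada, kalman-szucs}. Both routes import the number $4$ from a theorem about closed surfaces.

We work directly on the cobordism. Subtracting twice a spanning disk for the core of each crosscap turns an endocobordism into an integral relative cycle. This cycle has intersection number $0$ with its push-off, because the two ends agree. If there are $g$ crosscaps, expanding the intersection number gives
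\[
0\equiv g+2g \pmod 4 .
\]
The term $g$ counts the zeros of a vector field. The term $2g$ records that a thickened M\"obius band is a one-sided hypersurface of $\rr^4$. This observation, Lemma~\ref{lem:odd}, is all that is needed in place of the theorems of Audin and Whitney.

For existence we keep the idea, from \cite{cst}, of joining a Lagrangian torus to the trivial cylinder by the surgery of Lalonde and Sikorav, \cite{lalonde-sikorav}, and Polterovich, \cite{polterovich}. Related constructions with wavefronts are due to Givental, \cite{givental}; see also \cite[Section 2.2]{dhl}. We choose coordinates in which the cylinder is a diagonal and the torus is a product of plane curves, a familiar device used, for example, in \cite{greene-lobb}. The intersections can then be read off from the curves, and every genus is reached in one step. No stacking of cobordisms and no rule for the signs of the surgeries is needed.

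Two ingredients of the count also have earlier sources. The push-off is the one used in \cite{chantraine} and \cite{ccrsy}. Squaring an integral lift of a mod $2$ cycle is the classical way to evaluate a Pontryagin square, and spanning surfaces for curves with orientable complement belong to the Rokhlin--Guillou--Marin theory; see \cite{nemirovski} for their use with Lagrangians. We use no result from these works. What we offer is the short, complete argument, and we make no claim that the congruences themselves are new.

\section{Background}\label{sec:background}

This section fixes conventions and recalls the standard topology that we use.

\subsection{Legendrian Knots and Lagrangian Cobordisms}

Let $\alpha=dz-y\,dx$. A knot $\leg\subset\rr^3$ is {\bf Legendrian} if $\alpha$ vanishes on its tangent lines. Its {\bf Thurston--Bennequin number} $\tb(\leg)$ is the linking number of $\leg$ with a small translate of $\leg$ in the $z$-direction; it does not depend on the orientation of $\leg$. We give $\rr\times\rr^3$ the symplectic form
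\[
\omega=d(e^t\alpha)=e^t(dt\wedge\alpha+dx\wedge dy)
\]
and the orientation of $\omega\wedge\omega$. A surface is {\bf Lagrangian} if $\omega$ vanishes on its tangent planes.

\begin{defn}
A {\bf Lagrangian cobordism from $\leg_+$ to $\leg_-$} is a properly embedded Lagrangian surface $L\subset\rr\times\rr^3$ without boundary that agrees with $\rr\times\leg_+$ for $t\gg0$ and with $\rr\times\leg_-$ for $t\ll0$. It is an {\bf endocobordism} of $\leg$ if $\leg_+=\leg_-=\leg$. A non-orientable cobordism between knots has {\bf crosscap genus} $g\geq1$ if it is diffeomorphic to a cylinder in which $g$ disks have been replaced by M\"obius bands. Equivalently, it is connected and $\chi(L)=-g$.
\end{defn}

Define an almost complex structure $J$ by $J\partial_t=\partial_z$ and $J(\partial_x+y\partial_z)=\partial_y$. It induces the given orientation, and $\omega(w,Jw)>0$ for $w\neq0$. So if $L$ is Lagrangian, then $J(TL)$ is a normal bundle for $L$.

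\subsection{Intersection Numbers and Linking Numbers}

Let $X=[T_-,T_+]\times\rr^3$. Two integral $2$-chains $Z,Z'$ in $X$ have an {\bf intersection number} $Z\cdot Z'$ whenever neither meets the boundary of the other. It is symmetric, bilinear, and invariant under orientation-preserving diffeomorphisms. Suppose that $\partial Z=K_+-K_-$ and $\partial Z'=K'_+-K'_-$, where $K_\pm$ and $K'_\pm$ are disjoint oriented links in $\{T_\pm\}\times\rr^3$. Then
\begin{equation}\label{eq:link}
Z\cdot Z'=\lk(K_+,K'_+)-\lk(K_-,K'_-).
\end{equation}
Indeed, since $H_2(X)=0$, we may replace $Z$ and $Z'$ by Seifert surfaces pushed slightly in from the two ends, and then \eqref{eq:link} is the usual four-dimensional description of linking numbers, \cite[Section 4.5]{gompf-stipsicz}.

Beyond this we need only transversality, tubular neighborhoods, the Poincar\'e--Hopf theorem, and the classification of surfaces.

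\section{Constructions of Non-Orientable Endocobordisms}\label{sec:construct}

We first realize every positive multiple of $4$:

\begin{thm}\label{thm:exist}
Every Legendrian knot $\leg$ has a non-orientable Lagrangian endocobordism of crosscap genus $4k$, for each $k\geq1$.
\end{thm}

From Lagrangian surgery, we need only the formula for the handle:

\begin{lem}[Lagrangian Handle, \cite{lalonde-sikorav, polterovich}]\label{lem:handle}
Let $P,Q$ be transverse Lagrangian planes in a $4$-dimensional symplectic vector space. In any neighborhood of their intersection point, a disk in $P$ and a disk in $Q$ can be replaced by an annulus so that $P\cup Q$ becomes an embedded Lagrangian surface.
\end{lem}

\begin{proof}
Choose bases $e_1,e_2$ of $P$ and $f_1,f_2$ of $Q$ with $\omega(e_i,f_j)=\delta_{ij}$. Put $e(\theta)=e_1\cos\theta+e_2\sin\theta$ and $f(\theta)=f_1\cos\theta+f_2\sin\theta$, so that $\omega(e,f')=\omega(f,e')=0$. Round off the corner of the quadrant $\{a,b\geq0\}$ very near the origin. This gives a smooth embedded curve $(a(s),b(s))$ in the quadrant that misses the origin and follows the two half-axes away from it. The map
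\[
h(s,\theta)=a(s)e(\theta)+b(s)f(\theta)
\]
embeds $\rr\times S^1$, and its image agrees with $P\cup Q$ outside the given neighborhood. It is Lagrangian because
\[
\omega(\partial_sh,\partial_\theta h)=a'b\,\omega(e,f')+ab'\,\omega(f,e')=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The function $x$ is not constant on $\leg$, since otherwise $z$ would be constant too and $\leg$ would lie in a line. So some arc of $\leg$ has the form $z=\zeta(x)$, $y=\zeta'(x)$. Near a point of $\rr\times\leg$ over this arc, take the coordinates
\[
q_1=x,\qquad q_2=e^t,\qquad p_1=e^t\bigl(y-\zeta'(x)\bigr),\qquad p_2=z-\zeta(x).
\]
Then $e^t\alpha=q_2\,dp_2-p_1\,dq_1$, and $\rr\times\leg$ is given by $p_1=p_2=0$. With
\[
u=\left(q_1-\tfrac12p_2,\ q_2+\tfrac12p_1\right),\qquad
v=\left(q_1+\tfrac12p_2,\ q_2-\tfrac12p_1\right),
\]
we have $\omega=du_1\wedge du_2-dv_1\wedge dv_2$. A neighborhood of the point is thus identified with $B\times B$, for a small disk $B\subset\rr^2$, and $\rr\times\leg$ meets it in the diagonal $u=v$.

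Draw two smooth simple closed curves $C_1,C_2\subset B$ that meet transversally in exactly $2k$ points and are straight near those points. For example, let the $k$ teeth of a comb cross one side of a rectangle, and round all corners. The torus $C_1\times C_2$ is Lagrangian. It meets the diagonal exactly at the $2k$ points $(c,c)$ with $c\in C_1\cap C_2$, and near each of them the two surfaces are transverse planes.

Apply Lemma~\ref{lem:handle} at all $2k$ points. The cylinder and the torus have Euler characteristic $0$, and each handle lowers the total by $2$. We obtain a connected, embedded Lagrangian endocobordism $L$ of $\leg$ with $\chi(L)=-4k$. An orientable endocobordism has $\chi=0$ by Theorem~\ref{thm:cong}, whose proof is independent of this section. So $L$ is non-orientable, of crosscap genus $4k$.
\end{proof}

\section{Obstructions to Non-Orientable Endocobordisms}\label{sec:obstruct}

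We now show that no other genus occurs. It costs nothing to let the two ends differ, and the same computation recovers Chantraine's formula for orientable cobordisms, \cite{chantraine}.

\begin{thm}\label{thm:cong}
If $L$ is a Lagrangian cobordism from a Legendrian knot $\leg_+$ to a Legendrian knot $\leg_-$, then
\[
\tb(\leg_+)-\tb(\leg_-)\equiv\chi(L)\pmod 4 .
\]
If $L$ is orientable, then $\tb(\leg_+)-\tb(\leg_-)=-\chi(L)$.
\end{thm}

Choose $X=[T_-,T_+]\times\rr^3$ so large that $L$ is cylindrical outside $X$ and near $\partial X$, and let $F=L\cap X$. By a {\bf spanning disk} for a circle in the interior of $X$ we mean a smooth map of a disk into the interior of $X$ that parametrizes the circle on its boundary. Such disks exist because $X$ is convex; they need not be embedded.

The key point is that when $F$ is pushed off itself in two opposite directions, the core of a crosscap links exactly one of the two push-offs modulo $2$:

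\begin{lem}\label{lem:odd}
Let $\gamma$ be the core of a M\"obius band in the interior of $F$. Let $\phi_s$ be a flow on $X$ whose velocity does not lie in $TF$ at any point of $\gamma$. Then for all small $\varepsilon>0$ and every spanning disk $D$ for $\gamma$, the mod $2$ intersection numbers satisfy
\[
D\cdot\phi_\varepsilon(F)+D\cdot\phi_{-\varepsilon}(F)\equiv1\pmod 2 .
\]
\end{lem}

\begin{proof}
Define $w\colon F\times[-\varepsilon,\varepsilon]\to X$ by $w(p,s)=\phi_s(p)$, and let $N\subset F$ be a thin M\"obius band around $\gamma$. For small $\varepsilon$, the map $w$ embeds $N\times[-\varepsilon,\varepsilon]$ as a hypersurface $W$, and it sends the rest of its domain outside a neighborhood of $\gamma$. A trip around $\gamma$ reverses the orientation of $W$ but not that of $X$, so it exchanges the two sides of $W$. Hence if we push $\gamma$ slightly to one side of $W$ all the way around, we can close it up by crossing $W$ exactly once, transversally.

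Move $D$ along with its boundary, and make it transverse to $w$ and to $\phi_{\pm\varepsilon}(F)$. The two intersection numbers do not change, since the boundary of $D$ stays away from $\phi_{\pm\varepsilon}(F)$. Now
\[
\{(d,p,s): D(d)=w(p,s)\}
\]
is a compact $1$-manifold. Its boundary consists of the single crossing just described, together with the intersections of $D$ with $\phi_\varepsilon(F)$ and with $\phi_{-\varepsilon}(F)$. (The boundary of $F$ contributes nothing, since it stays in $\partial X$.) The number of these boundary points is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cong}]
The plan is to turn $F$ into an integral relative cycle and to compute its intersection number with a push-off in two ways.

By the classification of surfaces, $F$ is obtained from an orientable surface with two boundary circles by replacing $m$ disks with M\"obius bands, where $m=0$ if $F$ is orientable. In particular, $m\equiv\chi(L)\pmod2$. Let $\gamma_1,\dots,\gamma_m$ be the cores of these bands and let $\gamma$ be their union.

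\smallskip
\emph{The push-off.} Choose a vector field $V$ tangent to $F$ that equals $\partial_t$ near the two ends and has only nondegenerate zeros, none of them on $\gamma$. Extend the normal field $JV$ to a compactly supported vector field on $X$ that is tangent to $\partial X$ and equals $\partial_z$ near $F\cap\partial X$. Let $\phi_s$ be its flow, and put $\phi=\phi_\varepsilon$ for a small $\varepsilon>0$.

In a tubular neighborhood of $F$, the surface $\phi(F)$ is the graph of a section $\sigma_\varepsilon$ of $J(TF)$, and $\sigma_\varepsilon/\varepsilon\to JV$ in $C^1$ as $\varepsilon\to0$. The zeros of $V$ are fixed by $\phi$, so $F$ and $\phi(F)$ meet exactly at these zeros, and transversally. For a basis $e_1,e_2$ of $T_pF$, the basis $e_1,e_2,Je_1,Je_2$ is negatively oriented. So, for either local orientation of $F$, carried to $\phi(F)$ by $\phi$, the sign of an intersection point is minus the index of $V$ there. By the Poincar\'e--Hopf theorem, the signed count is
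\begin{equation}\label{eq:ph}
F\cdot\phi(F)=-\chi(L).
\end{equation}

\emph{The cycle.} Orient $F\setminus\gamma$, and so regard $F$ as an integral chain. Cutting along $\gamma_i$ produces one boundary circle, which covers $\gamma_i$ twice. Thus, for suitable orientations of the curves,
\[
\partial F=\leg_+-\leg_-+2\gamma .
\]
The surfaces $\phi^{\pm1}(F)$ miss $\gamma$, because they meet $F$ only at the zeros of $V$. By general position, we can choose spanning disks $D_i$ for the $\gamma_i$ that miss the curves $\phi^{\pm1}(\gamma)$. Put $D=D_1+\dots+D_m$ and
\[
Z=F-2D,\qquad\text{so that}\qquad \partial Z=\leg_+-\leg_- .
\]
These choices ensure that the intersection number of each of $F,D$ with each of $\phi(F),\phi(D)$ is defined.

\smallskip
\emph{The count.} On $\leg_\pm$, the map $\phi$ is a small translation in the $z$-direction. Using \eqref{eq:link}, \eqref{eq:ph}, and $F\cdot\phi(D)=D\cdot\phi^{-1}(F)$, we find
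\begin{align*}
\tb(\leg_+)-\tb(\leg_-)&=Z\cdot\phi(Z)\\
&=-\chi(L)-2\sum_{i=1}^m\bigl(D_i\cdot\phi(F)+D_i\cdot\phi^{-1}(F)\bigr)+4\,D\cdot\phi(D).
\end{align*}
If $L$ is orientable, then $m=0$ and only the first term is present. In general, each of the $m$ summands is odd by Lemma~\ref{lem:odd}. Since $m\equiv\chi(L)\pmod 2$, we conclude that
\[
\tb(\leg_+)-\tb(\leg_-)\equiv-\chi(L)+2m\equiv\chi(L)\pmod4. \qedhere
\]
\end{proof}

The main theorem now follows:

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A non-orientable endocobordism of crosscap genus $g\geq1$ has $\chi=-g$ and equal ends, so $4$ divides $g$ by Theorem~\ref{thm:cong}. Every positive multiple of $4$ occurs by Theorem~\ref{thm:exist}.
\end{proof}

\begin{rem}\label{rem:links}
The same count applies when $\leg_\pm$ are links, possibly empty, with $n$ components in total. In that case $m\equiv\chi(L)+n\pmod2$, and therefore
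\[
\tb(\leg_+)-\tb(\leg_-)\equiv\chi(L)+2n\pmod4 .
\]
The orientations of the links do not matter, since reversing a component changes $\tb$ by four times a linking number. For $n=0$ this says that a closed Lagrangian surface in $\rr\times\rr^3$ has $\chi\equiv0\pmod4$, which is the result of Audin on which the proof in \cite{cst} rests.
\end{rem}

\section{Additional Questions}\label{sec:questions}

We close by looking at cobordisms whose ends differ.

By Remark~\ref{rem:links}, a connected Lagrangian filling of a knot $\leg$ with $g\geq1$ crosscaps satisfies $g\equiv-1-\tb(\leg)\pmod4$. The last question of \cite{cst} concerns Legendrian representatives of $6_2$ and its mirror that have fillings of crosscap genus $2$ and $4$, and asks whether they also bound Lagrangian M\"obius bands. The congruence shows that they do not. Only the parity of $g$ is needed for this, and that much also follows from \cite[Proposition 1.1]{ccrsy}, since the normal Euler number is even.

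The construction of Section~\ref{sec:construct} can be carried out in a cylindrical end of any cobordism. Together with Theorem~\ref{thm:cong}, this shows that the set of crosscap genera of non-orientable Lagrangian cobordisms from a knot $\leg_+$ to a knot $\leg_-$, if it is not empty, has the form $\{g_0,g_0+4,g_0+8,\dots\}$ with $g_0\equiv\tb(\leg_-)-\tb(\leg_+)\pmod4$. Theorem~\ref{thm:main} says that $g_0=4$ when the ends agree.

\begin{ques}
For which pairs of Legendrian knots is $g_0\leq4$, so that the congruence is the only restriction on the crosscap genus?
\end{ques}

\end{document}
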